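\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,bm,mdframed}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\mdp}{\mathcal{M}}
\newcommand{\eps}{\bm{\varepsilon}}
\newcommand{\half}{\tfrac12\bm{1}}
\newcommand{\Grow}{\mathsf{Grow}}
\newcommand{\Exec}{\mathsf{Exec}}

\begin{document}
\begin{frontmatter}
\title{Reachability with Bellman Operators\\ Is Undecidable in Dimension Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given the Bellman operator $\Phi$ of a Markov decision process and rational vectors $\bm s,\bm t$, is $\Phi^n(\bm s)=\bm t$ for some $n$? Varonka and Watanabe showed how to decide this in dimension two and left the general case open. We prove that the problem is undecidable in dimension three, for both the $\max$- and the $\min$-operator. It is therefore decidable exactly in dimensions $d\le 2$. One fixed process with three non-sink states suffices: the initial vectors from which its value iteration reaches the fixed point in finitely many steps form a $\Sigma_1$-complete set. The proof simulates a counter machine by strongly expanding M\"obius maps of one rational variable, and then realises these maps as the optimal actions along a conic.
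\end{abstract}
\end{frontmatter}

\section{Introduction}

The reachability problem for a map $f$ asks whether the orbit of a point $\bm s$ contains a point $\bm t$. For rational affine maps it is solvable in polynomial time, by the work of Kannan and Lipton~\cite{KL}. For piecewise affine maps (PAMs) it is undecidable already in the plane, as shown by Koiran, Cosnard and Garzon~\cite{KCG}. This gap motivates the study of PAMs with additional structure.

Varonka and Watanabe~\cite{VW} proposed one such class, the \emph{Bellman operators} of Markov decision processes (MDPs) without end components. These maps are monotone, their coordinates are convex or concave, and all their orbits converge to one computable fixed point $\mu\Phi$. For this class, reachability is decidable if $\bm t\ne\mu\Phi$, if $\bm s$ and $\bm t$ are comparable, or if the dimension is two~\cite{VW}. The case they left open is whether value iteration, started from a vector incomparable with $\mu\Phi$, ever \emph{equals} its limit.

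We settle this case negatively in dimension three, the smallest dimension possible. The computation is carried by rational numbers of the following kind.

\begin{example}\label{ex:intro}
Let $Q=(1-\tau^3)(1+\tau^5)$. Then
\begin{align*}
1/Q={}&1+\tau^3-\tau^5+\tau^6-\tau^8+\tau^9+\tau^{10}-\tau^{11}+\tau^{12}+\tau^{13}\\
&-\tau^{14}+\tau^{16}-\tau^{17}+\tau^{19}+\tau^{22}+\tau^{30}/Q .
\end{align*}
For small $\tau$ this is a periodic expansion in base $1/\tau$ with digits $-1,0,1$. It can be read digit by digit without being destroyed. Each period ends with a long run of zeros. If a suitable M\"obius map is applied at both ends of this run, the next period is that of $1/\bigl((1-\tau^5)(1+\tau^7)\bigr)$. Thus the number can grow while it is being read.
\end{example}

\subparagraph{Our Approach.}
A Bellman operator cannot branch on arbitrary tests. It can only take a maximum, separately in each coordinate. We first show that in dimension three this is enough to select the point nearest to a number $\xi$ among finitely many given points, and then to apply to $\xi$ a M\"obius map attached to that point. For this we store $\xi$ as the quadratic polynomial $-(y-\xi)^2$, which has three coefficients. The restriction is that every M\"obius map must be strongly expanding: each step consumes one digit of $\xi$.

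We then simulate a counter machine under this restriction, using the numbers $1/\bigl((1-\tau^a)(1+\tau^b)\bigr)$. One operation replaces $(a,b)$ by $(a+2,b+2)$, as in Example~\ref{ex:intro}. It preserves $b-a$ and changes the ratio $a:b$. A second operation switches between finitely many fixed ratios and preserves $a+b$. Together they multiply an integer register by fixed fractions.

\subparagraph{Contributions.}
We construct one MDP with three non-sink states for which the set of rational $\bm s$ whose orbit contains $\mu\Phi$ is $\Sigma_1$-complete (Theorem~\ref{thm:main}). This holds for both the maximum and the minimum objective. The MDP has no graph structure to exploit: every action leads to every state with positive probability, and both operators are contractions. Together with~\cite{VW}, the result determines decidability in every dimension (Corollary~\ref{cor:dichotomy}).

\subparagraph{Organization.}
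\begin{itemize}
\item Section~\ref{sec:background} states the problem and the known results that we use.
\item Section~\ref{sec:embed} introduces M\"obius programs and turns them into Bellman operators of dimension three (Proposition~\ref{prop:embed}).
\item Section~\ref{sec:undec} simulates a counter machine by a M\"obius program and proves the main theorem.
\item Section~\ref{sec:related} discusses related work and open questions.
\end{itemize}

\section{Background}\label{sec:background}

\subsection{Preliminary}

We follow the setting of~\cite{VW}. An MDP of \emph{dimension} $d$ has states $s_1,\dots,s_d$ and two sinks, the target $s_+$ and a second sink $s_-$. Each $s_i$ has a finite nonempty set $Act_i$ of actions, and each $\mathsf a\in Act_i$ has a rational distribution $\prob(s_i,\mathsf a,\cdot)$ on the states.

\begin{definition}[Bellman operator]
For $\bm x\in[0,1]^d$ let
\[
\Phi_{\max}(\bm x)_i=\max_{\mathsf a\in Act_i}\Bigl(\prob(s_i,\mathsf a,s_+)+\sum_{j=1}^d\prob(s_i,\mathsf a,s_j)\,x_j\Bigr).
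\]
The operator $\Phi_{\min}$ is defined in the same way with $\min$.
\end{definition}

An \emph{end component} is a strongly connected set of states, with a nonempty choice of actions, that these actions never leave. Without end components, each of the two operators has a unique fixed point $\mu\Phi$~\cite{HM}. If every action reaches a sink with positive probability, there is no end component.

We use three classical facts. A \emph{two-counter machine} has instructions that increment a counter, instructions that branch on whether a counter is zero and decrement it if it is not, and a halting instruction.

\begin{proposition}[\cite{Minsky}]\label{prop:minsky}
There is a two-counter machine for which the set of initial counter values $(c_1,c_2)$ leading to a halt is $\Sigma_1$-complete.
\end{proposition}

\begin{proposition}[three-gap theorem~\cite{Sos,Swier}]\label{prop:gap}
Let $a,b$ be positive integers and let $J$ be a finite interval of integers such that the residues $jb \bmod a$, $j\in J$, are distinct. These residues cut the circle $\mathbb R/a\ZZ$ into arcs of at most three different lengths.
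\end{proposition}

For a sequence $(m_i)$, let $h_j^{r}=\det(m_{j+i+k})_{0\le i,k<r}$ be its Hankel determinants. The Desnanot--Jacobi identity (see, e.g.,~\cite{Kratt}) gives
\begin{equation}\label{eq:DJ}
h_j^{r}\,h_{j+2}^{r}=(h_{j+1}^{r})^2+h_j^{r+1}\,h_{j+2}^{r-1}.
\end{equation}

\subsection{Target problem}

\begin{mdframed}
\textbf{Problem BOR (Bellman Operator Reachability)~\cite{VW}.}
The input is an MDP of dimension $d$ without end components and vectors $\bm s,\bm t\in[0,1]^d\cap\QQ^d$. Decide whether $\Phi^n(\bm s)=\bm t$ for some $n\in\NN$. Here $\Phi=\Phi_{\max}$ in $\max$-BOR and $\Phi=\Phi_{\min}$ in $\min$-BOR.
\end{mdframed}

\begin{theorem}[{\cite[Sections~3 and~4]{VW}}]\label{thm:VW}
Both problems are decidable on instances with $\bm t\ne\mu\Phi$, on instances with $\bm s\le\bm t$ or $\bm t\le\bm s$ componentwise, and on instances with $d\le2$.
\end{theorem}

\section{From M\"obius Programs to Bellman Operators}\label{sec:embed}

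We treat $\tau$ as an indeterminate. It is given a small rational value only in the proof of Proposition~\ref{prop:embed}.

\begin{definition}[M\"obius program]
A \emph{program} is a finite directed multigraph in which each edge $e$ has a \emph{label}
\[
g_e(y)=\frac{\alpha_e y+\beta_e}{\gamma_e y+1},\qquad \alpha_e,\gamma_e\in\QQ[\tau],\quad \beta_e\in\QQ .
\]
We call $\beta_e=g_e(0)$ the \emph{digit} of $e$. Edges leaving the same vertex must have different digits. Each edge is either \emph{halting}, meaning $\alpha_e=\gamma_e=0$, or satisfies $\alpha_e\ne\beta_e\gamma_e$.
\end{definition}

A \emph{configuration} is a pair $(v,x)$ of a vertex and a \emph{value} $x\in\QQ(\tau)$. There is a \emph{step} from $(v,x)$ to $(v',x')$ along an edge $e$ from $v$ to $v'$ if
\[
x=g_e(\tau x').
\]
For instance, a step with label $y\mapsto\beta+y$ removes the leading digit $\beta$ of $x$ and shifts the remaining digits.

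\begin{definition}
A \emph{halting run} is a finite sequence of steps in which exactly the last edge is halting and the last value is $0$. A \emph{bounded infinite run} is an infinite sequence of steps along non-halting edges in which infinitely many values $x$ are defined and satisfy $|x(\tau)|\le2$ for all $0<\tau\le\frac12$.
\end{definition}

\begin{proposition}\label{prop:embed}
For every program there is an MDP of dimension three with the following properties.
\begin{enumerate}
\item All transition probabilities are positive, and $\mu\Phi_{\max}=\mu\Phi_{\min}=\half$.
\item Let $\Phi\in\{\Phi_{\max},\Phi_{\min}\}$. Given the first configuration of a halting run or of a bounded infinite run, one can compute $\bm s\in[0,1]^3\cap\QQ^3$ such that $\Phi^n(\bm s)=\half$ for some $n$ if and only if the run is halting.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Placing the vertices on a line.}
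Let $\rho=2+\max_e|\beta_e|$. Number the vertices $1,\dots,\nu$, and put $o_v=3\rho v$ and $R=3\rho\nu+\rho$. For an edge $e$ from $v$ to $v'$ define $D_e=o_v+\beta_e$ and
\[
H_e=\begin{pmatrix}1&o_v\\0&1\end{pmatrix}
\begin{pmatrix}\alpha_e&\beta_e\\ \gamma_e&1\end{pmatrix}
\begin{pmatrix}\tau&-\tau o_{v'}\\0&1\end{pmatrix}.
\]
The numbers $D_e$ are pairwise distinct and lie in $(-R,R)$. At $\tau=0$ we have $H_e=\left(\begin{smallmatrix}0&D_e\\0&1\end{smallmatrix}\right)$. For a halting edge this holds for all $\tau$.

\emph{Lifting to dimension three.}
Let $\bm u_\pm=(\pm R,1)^\top$. For a row vector $\bm r$ put
\[
V(\bm r)=-\bigl((\bm r\bm u_-)^2,\ (\bm r\bm u_-)(\bm r\bm u_+),\ (\bm r\bm u_+)^2\bigr)^\top .
\]
Then $V(\bm r)=\bm0$ only if $\bm r=\bm0$. Write $H_e\bm u_-=k\bm u_-+l\bm u_+$ and $H_e\bm u_+=k'\bm u_-+l'\bm u_+$, and define
\[
M_e=\frac12\begin{pmatrix}k^2&2kl&l^2\\ kk'&kl'+lk'&ll'\\ k'^2&2k'l'&l'^2\end{pmatrix}.
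\]
Expanding the products gives
\begin{equation}\label{eq:lift}
M_eV(\bm r)=\tfrac12V(\bm rH_e).
\end{equation}
At $\tau=0$ we have $k=k'=(R-D_e)/2R$ and $l=l'=(R+D_e)/2R$. So at $\tau=0$ the matrix $M_e$ is positive with row sums $\frac12$.

\emph{The maximum selects the nearest $D_e$.}
Let $\bm r_\xi=(1,-\xi)$. At $\tau=0$ and $\xi=D_e$, every edge $f$ satisfies $V(\bm r_\xi H_f)=-(D_f-D_e)^2\bm1$. This vector is zero for $f=e$ and strictly negative otherwise. By continuity there is $\eta\in(0,\frac12)$ such that, componentwise,
\begin{equation}\label{eq:dom}
M_fV(\bm r_\xi)<M_eV(\bm r_\xi)\quad\text{whenever } f\ne e,\ |\xi-D_e|\le\eta,\ 0\le\tau\le\eta .
\end{equation}
Now fix a rational $\tau\in(0,\eta]$ so small that for every edge $e$:
\begin{itemize}
\item $M_e$ is positive and its row sums are less than $1$;
\item $H_e$ is invertible, unless $e$ is halting;
\item for all $|y|\le\rho$, we have $\gamma_e\tau y+1\ne0$ and $|g_e(\tau y)-\beta_e|\le\eta$.
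\end{itemize}

\emph{The MDP.}
Each state $s_i$, $i=1,2,3$, gets one action for each edge $e$. This action leads to $s_j$ with probability $(M_e)_{ij}$ and splits the remaining probability equally between $s_+$ and $s_-$. Let $F(\eps)=\max_eM_e\eps$, with the maximum taken componentwise. Then
\[
\Phi_{\max}(\half+\eps)=\half+F(\eps),\qquad \Phi_{\min}(\half-\eps)=\half-F(\eps).
\]
This proves the first property.

\emph{The simulation.}
Consider a run $(v_n,x_n)$ with edges $e_n$, and evaluate its values at the chosen $\tau$. Suppose that $x_{n+1}$ is defined there and $|x_{n+1}|\le\rho$. By the choice of $\tau$, the value $x_n$ is then defined, $|x_n-\beta_{e_n}|\le\eta$, and hence $|x_n|\le\rho$. The hypothesis holds for the last value of a halting run and for infinitely many values of a bounded infinite run. By backward induction, the conclusion holds at every step.

Thus $\xi_n=o_{v_n}+x_n$ lies in $[-R,R]$ and satisfies $|\xi_n-D_{e_n}|\le\eta$. By the definition of a step, $H_{e_n}(\xi_{n+1},1)^\top$ is proportional to $(\xi_n,1)^\top$. Therefore
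\[
\bm r_{\xi_n}H_{e_n}=\kappa_n\bm r_{\xi_{n+1}}\qquad\text{for some }\kappa_n\in\QQ .
\]
If $e_n$ is not halting, then $\kappa_n\ne0$ because $H_{e_n}$ is invertible. If $e_n$ is halting, then $\xi_n=D_{e_n}$ and $\kappa_n=0$. From \eqref{eq:lift} and \eqref{eq:dom} we obtain
\[
F\bigl(V(\bm r_{\xi_n})\bigr)=\tfrac12\kappa_n^2\,V(\bm r_{\xi_{n+1}}).
\]
Let $\eps=V(\bm r_{\xi_0})/(8R^2)$, whose entries lie in $[-\frac12,\frac12]$. Since $F$ is positively homogeneous, $F^n(\eps)=\bm0$ for some $n$ exactly when the run is halting. Take $\bm s=\half+\eps$ for $\Phi_{\max}$ and $\bm s=\half-\eps$ for $\Phi_{\min}$.
\end{proof}

\section{The Undecidable Case $d=3$}\label{sec:undec}

It remains to simulate a counter machine by a program. We use one gadget throughout. A \emph{waiting vertex} has a loop labelled by the identity, with digit $0$, and one further outgoing edge, its \emph{exit}, with a nonzero digit. Suppose that
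\begin{equation}\label{eq:wait}
x=g(\tau^n x'),\qquad n\ge1 .
\end{equation}
Then an edge labelled $g$ into a waiting vertex, followed by $n-1$ loops, leads from the value $x$ to the value $x'$. The same gadget works for every $n$.

\subsection{Numbers with two periods}

\begin{definition}
A pair of positive integers $(a,b)$ with difference $\Delta=b-a$ is \emph{admissible} if $a$ is odd, $\Delta\ge1$, $7\nmid\Delta$ and $a\ge12\Delta$. Its \emph{shape} is $(p,q)=(a,b)/\gcd(a,b)$. We put
\[
Q_{a,b}=(1-\tau^a)(1+\tau^b),\qquad E_{a,b}=1+\frac{\tau^{a+b}}{Q_{a,b}} .
\]
\end{definition}

Fix an admissible pair. Then $p$ is odd, and $q>p\ge12$ because $\gcd(a,b)\le\Delta$. Also $|E_{a,b}|\le2$ for $0<\tau\le\frac12$. Let
\[
T=\{ia+jb:\ 0\le i<q,\ 0\le j<p\},\qquad N=\max T=(q-1)a+(p-1)b .
\]
These $pq$ sums are distinct, since $p$ and $q$ are coprime. Define the word $w(a,b)=w_0\cdots w_N$ by $w_{ia+jb}=(-1)^j$ on $T$ and $w_n=0$ elsewhere. With $L=qa=pb$ we have
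\[
\sum_{n=0}^Nw_n\tau^n=\frac{1-\tau^L}{1-\tau^a}\cdot\frac{1+\tau^L}{1+\tau^b}=\frac{1-\tau^{N+a+b}}{Q_{a,b}} .
\]
Moreover $w_N=1$. Hence the \emph{tails} $x_n=\tau^{-n}\bigl(1/Q_{a,b}-\sum_{k<n}w_k\tau^k\bigr)$ satisfy
\begin{equation}\label{eq:tails}
x_0=1/Q_{a,b},\qquad x_n=w_n+\tau x_{n+1}\quad(n<N),\qquad x_N=E_{a,b}.
\end{equation}

The program must act at the last letter of $w(a,b)$, before it has seen the zeros that follow. The next lemma shows that a finite control can recognise this letter.

\begin{lemma}\label{lem:reader}
For every $K\ge1$ there is a deterministic finite automaton over $\{-1,0,1\}$, with some transitions on the letter $1$ designated as \emph{final}, such that the following holds for all admissible $(a,b)$. On input $w(a,b)$ the automaton takes a final transition at the last letter and at no earlier letter. This transition determines $a\bmod K$, whether $pq\le K$, and, if so, the shape $(p,q)$.
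\end{lemma}

\begin{proof}
Let $n_1<\dots<n_{pq}$ be the elements of $T$, and call their consecutive differences \emph{gaps}.

\emph{The two ends of $T$.}
We have $ia+jb=(i+j)a+j\Delta$ and $10\Delta<a$. So the elements below $11a$ are the $66$ sums with $i+j\le10$, ordered first by $i+j$ and then by $j$. The first $65$ gaps are therefore fixed integer combinations of $a$ and $\Delta$. The first ten are
\[
a,\quad \Delta,\ a-\Delta,\quad \Delta,\ \Delta,\ a-2\Delta,\quad \Delta,\ \Delta,\ \Delta,\ a-3\Delta .
\]
Since $T=N-T$, the last $65$ gaps are the first $65$ in reverse order.

Call an index $k\le pq-10$ \emph{rough} if the ten gaps between $n_k,\dots,n_{k+10}$ have at least four different residues modulo $7$. As $7\nmid\Delta$, the index $pq-10$ is rough.

\emph{No index in the middle is rough.}
Let $h=n_k$ satisfy $11a\le h\le N-11a$. For each $j$, exactly one integer $i$ has $ia+jb\in[h,h+a)$. This $i$ lies in $[0,q)$ if and only if
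\begin{equation}\label{eq:window}
h-(q-1)a\le jb<h+a .
\end{equation}
The interval in \eqref{eq:window} has length $qa=pb$, so its solutions are $p$ consecutive integers $j$. Since $10b<11a$, the largest solution is at least $10$ and the smallest is at most $p-11$. The solutions in $[0,p)$ thus form an interval $J$ with $|J|\ge11$.

The elements of $T\cap[h,h+a)$ represent the residues $jb\bmod a$, $j\in J$, each once. They include $n_k,\dots,n_{k+10}$. By Proposition~\ref{prop:gap}, the ten gaps between these take at most three values, so $k$ is not rough.

\emph{The automaton.}
We have shown that a rough index $k$ satisfies $k\le66$ or $k\ge pq-65$. Note that $pq-65>66$, because $pq\ge156$. Let $k^*$ be the first rough index greater than $66$. It is the first rough index among $pq-65,\dots,pq-10$. Hence $pq-k^*$ is determined by the residues of the last $65$ gaps, and so by $a$ and $\Delta$ modulo $7$.

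The automaton records the first two gaps, $a$ and $\Delta$, modulo $7K$. It keeps the ten most recent gaps modulo $7$ and counts nonzero letters up to a fixed bound. It can thus detect $k^*$ on reading position $n_{k^*+10}$. It then counts down the remaining $pq-k^*-10\le55$ nonzero letters.

Finally, $w(a,b)$ has $pq$ nonzero letters and their sum is $q$. By tracking this sum while the count is at most $K$, the automaton finds the shape whenever $pq\le K$.
\end{proof}

\subsection{Lengthening both periods}

We use two labels with digit $1$,
\[
G(y)=\frac{1+\tau^2y}{1-(1-\tau^2)y},\qquad G_0(y)=\frac1{1-y}.
\]

\begin{lemma}\label{lem:grow}
Let $(a,b)$ be admissible, and let $x'_3=\tau^{-3}(1/Q_{a+2,b+2}-1)$ be the tail of $1/Q_{a+2,b+2}$ after its first three digits $1,0,0$. Then
\begin{align}
E_{a,b}&=G\bigl(\tau^{a+b}\,G(\tau x'_3)\bigr),\label{eq:grow}\\
E_{a,b}&=G_0\bigl(\tau^{a+b}\,G_0\bigl(\tau^a(1-\tau^{\Delta})\bigr)\bigr).\label{eq:erase}
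\end{align}
\end{lemma}

\begin{proof}
Put $X=\tau^a$, $Y=\tau^b$ and $c=\tau^2$, so that $Q'=Q_{a+2,b+2}=1-cX+cY-c^2XY$. The map $G$ satisfies
\[
\frac1{G(y)}=1-\frac{y}{1+cy},\qquad \frac1{G(y)-1}=\frac1y-1+c .
\]
For $y=\tau x'_3$ we have $1+cy=1/Q'$. The first identity then gives
\[
\frac{1}{G(\tau x_3')}=1-\frac{1-Q'}{c}=1-X+Y-cXY .
\]
For $y=XY\,G(\tau x'_3)$, the second identity gives
\[
\frac1{G(y)-1}=\frac{1-X+Y-cXY}{XY}-1+c=\frac{Q_{a,b}}{XY}.
\]
This is \eqref{eq:grow}. The right side of \eqref{eq:erase} equals
\[
G_0\Bigl(\frac{XY}{1-X+Y}\Bigr)=\frac{1-X+Y}{Q_{a,b}}=E_{a,b}.\qedhere
\]
\end{proof}

\subsection{Changing the shape}

Let $Z$ be a new indeterminate. For $f,f'\in\QQ(Z)$ write $f\to f'$ if $f'(0)$ is finite and nonzero, and
\[
f=g(Z^kf')
\]
for some $k\ge1$ and some invertible M\"obius map $g$ with rational coefficients. The relation is unaffected if $f$ is replaced by a M\"obius image of itself. We write $E_{p,q}(Z)$ for $E_{p,q}$ with $Z$ in place of $\tau$.

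\begin{lemma}\label{lem:reshape}
Let $(p,q)$ and $(p',q')$ be admissible pairs of coprime integers with $p+q=p'+q'=\sigma$. There is a chain
\[
E_{p,q}(Z)=f_0\to f_1\to\dots\to f_r=E_{p',q'}(Z),\qquad r\ge1 .
\]
\end{lemma}

\begin{proof}
We describe rational functions of degree $\sigma$ by windows of a sequence, so that an arrow corresponds to sliding the window.

For a rational sequence $(m_i)$, abbreviate the Hankel determinants as $A_j=h_j^{\sigma}$ and $B_j=h_j^{\sigma-1}$. For a polynomial $P=\sum_k P_kZ^k$ put $[P]_i=\sum_kP_km_{i+k}$, and let
\[
W_j=\{P:\ \deg P\le\sigma,\ [P]_i=0\text{ for } j\le i\le j+\sigma-2\}.
\]
The space $W_j$ and the numbers $A_j,B_j,B_{j+1},B_{j+2}$ depend only on the \emph{window} $m_j,\dots,m_{j+2\sigma-2}$. Call the window \emph{regular} if these four numbers are nonzero. If $A_j\ne0$, the $\sigma-1$ equations are independent, so $\dim W_j=2$. A \emph{function of the window} is then the quotient of two basis vectors of $W_j$. Any two such functions are M\"obius images of each other.

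\emph{Step 1: sliding a window gives an arrow.}
Suppose that windows $j$ and $j+1$ are regular. Using signed maximal minors as coefficients, define
\begin{itemize}
\item $U$ of degree at most $\sigma$ with $[U]_i=0$ for $j\le i\le j+\sigma-1$;
\item $P$ of degree at most $\sigma-1$ with $[P]_i=0$ for $j+1\le i\le j+\sigma-1$.
\end{itemize}
The coefficient of $Z^\sigma$ in $U$ is $\pm A_j$. Also $U(0)=\pm A_{j+1}$ and $P(0)=\pm B_{j+2}$. All three are nonzero. Hence $(ZP,U)$ is a basis of $W_j$ and $(P,U)$ is a basis of $W_{j+1}$. So every function $f$ of window $j$ satisfies $f\to P/U$, and $P/U$ is a function of window $j+1$.

\emph{Step 2: any two regular windows can be joined.}
Let window $j$ be regular, and append a new term $m_{j+2\sigma-1}$. The determinant $A_{j+1}$ is affine in this term, with slope $B_{j+1}\ne0$. By \eqref{eq:DJ},
\[
B_{j+1}B_{j+3}=B_{j+2}^2+A_{j+1}\,h_{j+3}^{\sigma-2},
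\]
where $h_{j+3}^{\sigma-2}$ does not involve the new term. As $B_{j+2}\neq0$, both $A_{j+1}$ and $B_{j+3}$ are nonzero for all but at most two values of the new term. Thus a regular window can be extended indefinitely to the right with all windows regular. A Hankel determinant is unchanged when its entries are listed in reverse order, so the same is true to the left.

Given two regular windows, write them one after the other with $2\sigma$ indeterminates in between. Each $A_j$ and each $B_j$ of this finite sequence involves at most $2\sigma-1$ consecutive terms, so it misses one of the two given windows. Extending the other window as above shows that it is a nonzero polynomial in the indeterminates. Some rational values make all these finitely many polynomials nonzero. Then all windows of the sequence are regular.

\emph{Step 3: some tail is a function of a regular window.}
Let $Q=(1-Z^p)(1+Z^q)$, and let $w_n$, $x_n$, $T$ and $N$ be as in \eqref{eq:tails} for the pair $(p,q)$, in the variable $Z$. Since $Q(0)=1$, the element $Z$ is invertible modulo $Q$. For $i\in\ZZ$ let $m_i$ be the coefficient of $Z^{\sigma-1}$ in the remainder of $Z^i$ modulo $Q$.

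We have $m_0=\dots=m_{\sigma-2}=0$ and $m_{\sigma-1}=1$, so $A_0=\pm1$. Consecutive $\sigma\times\sigma$ Hankel matrices differ by a factor equal to the companion matrix of $Q$, which is invertible. Hence $A_j\ne0$ for all $j$.

For $0\le j\le N$ write $x_j=S_j/Q$. Then $S_j$ is the remainder of $Z^{-j}$ modulo $Q$, and $S_j(0)=w_j$. We have $[Q]_i=0$ for all $i$, and
\[
[S_j]_i=m_{i-j}=0\qquad (j\le i\le j+\sigma-2).
\]
So $x_j$ is a function of window $j$. Moreover, $S_j$ is a nonzero solution of degree less than $\sigma$ of these $\sigma-1$ independent equations. Its coefficients are therefore proportional to their signed maximal minors. In particular, $B_{j+1}\ne0$ if and only if $w_j\ne0$. Thus window $j$ is regular whenever $j-1,j,j+1\in T$.

Every integer $n$ with $(p-1)(q-1)\le n<pq$ lies in $T$. Indeed, choose $0\le j<p$ with $jq\equiv n\pmod p$. Then $i=(n-jq)/p$ satisfies $-1<i<q$. Consequently window $pq-2$ is regular.

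\emph{Step 4: the chain.}
We have $E_{p,q}(Z)=1+Z^\sigma x_0$, so $E_{p,q}(Z)\to x_0$. Also $x_n\to x_{n'}$ for consecutive elements $n<n'$ of $T$. This leads to $x_{pq-2}$.

Let $x'_n$ be the tails for $(p',q')$. By Steps 1--3, the chain continues to a M\"obius image of $x'_{p'q'-2}$. From there it continues to $x'_{p'q'-1}$, and through the later tails with nonzero digit to the last one, which is $E_{p',q'}(Z)$.
\end{proof}

Substituting $Z=\tau^u$ turns each arrow of the chain into an identity of the form \eqref{eq:wait}. The M\"obius map of the arrow $f_{i-1}\to f_i$ sends $0$ to $f_{i-1}(0)$, which is finite and nonzero. It is therefore a label with a nonzero digit. So one fixed path of waiting vertices leads from the value $E_{pu,qu}$ to the value $E_{p'u,q'u}$, for all $u\ge1$. Its first edge has digit $1$.

\subsection{Simulating a counter machine}

\begin{proposition}\label{prop:sim}
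For every two-counter machine there is a program with the following property. From initial counter values one can compute a configuration that starts a halting run if the machine halts, and a bounded infinite run otherwise.
\end{proposition}

\begin{proof}
\emph{Encoding.}
For $\delta\in\{1,5,9,13\}$ let
\[
p_\delta=\frac{331-\delta}2,\qquad q_\delta=\frac{331+\delta}2 .
\]
These four pairs $(165,166)$, $(163,168)$, $(161,170)$, $(159,172)$ are admissible and coprime, and they have the same sum.

Following Minsky~\cite{Minsky} and Conway~\cite{Conway}, we encode the counters by any \emph{register} $u=5^{c_1}9^{c_2}13^{k}$ with $k\ge0$. The residue $u\bmod15$ determines which counters are zero. For every register $u$, the pair $(p_\delta u,q_\delta u)$ is admissible. Each step of the machine multiplies $u$ by a fraction $\delta_1/\delta_2>1$ and yields a register again:
\[
\begin{array}{c|ccccc}
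\text{effect}&c_1{+}1&c_2{+}1&c_1{-}1&c_2{-}1&\text{none}\\ \hline
(\delta_1,\delta_2)&(5,1)&(9,1)&(13,5)&(13,9)&(13,1)
\end{array}
\]
Let $\mathcal R$ be the automaton of Lemma~\ref{lem:reader} for $K=15\,p_1p_5p_9p_{13}$. Its final transition on $w(a,b)$ determines whether the shape is $(p_\delta,q_\delta)$. If it is, the transition also determines $u\bmod15$, where $a=p_\delta u$.

\emph{The program.}
Let $\ell$ range over instructions, $\delta$ over $\{1,5,9,13\}$, and $z$ over residues modulo $15$. We define two kinds of edges, $\Grow(\ell,\delta)$ and $\Exec(\ell,\delta,z)$. Each has a fixed label with digit $1$ and a fixed head, and may be attached to several vertices.

\begin{itemize}
\item For each $(\ell,\delta)$ there is a copy $\mathcal R_{\ell,\delta}$ of $\mathcal R$. A non-final transition on the letter $\beta$ becomes an edge with label $y\mapsto\beta+y$. A final transition is replaced by $\Exec(\ell,\delta,z)$ if it reports the shape $(p_\delta,q_\delta)$ and $u\equiv z \pmod{15}$. Every other final transition is replaced by $\Grow(\ell,\delta)$.

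\item The edge $\Grow(\ell,\delta)$ has label $G$ and enters a waiting vertex. The exit of this vertex has label $G$ and enters the state of $\mathcal R_{\ell,\delta}$ reached after reading $1,0,0$.

\item If $\ell$ is not the halting instruction, then $\ell$ and $z$ determine the next instruction $\ell'$ and a pair $(\delta_1,\delta_2)$. The edge $\Exec(\ell,\delta,z)$ is the first edge of a path of waiting vertices given by Lemma~\ref{lem:reshape}, from the shape $(p_\delta,q_\delta)$ to the shape $(p_{\delta_1},q_{\delta_1})$. The exit of the last vertex is $\Grow(\ell',\delta_2)$.

\item If $\ell$ is the halting instruction, then $\Exec(\ell,\delta,z)$ is the first edge of a path through three waiting vertices. The four edges of this path have labels $G_0$, $G_0$, $y\mapsto1+y$ and the constant $-1$. The last is a halting edge, with an arbitrary head.

\item For each $z$ there is a start vertex whose only edge is $\Exec(\ell_0,1,z)$, where $\ell_0$ is the initial instruction.
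\end{itemize}
At every vertex the outgoing digits are distinct, so this is a program.

\emph{Correctness.}
Say that a configuration \emph{represents} the instruction $\ell$ and the register $u$ if, for some $\delta$, its value is $E_{p_\delta u,q_\delta u}$ and its vertex has the edge $\Exec(\ell,\delta,u\bmod15)$. For $u=5^{c_1}9^{c_2}$, the appropriate start vertex with the value $E_{p_1u,q_1u}$ represents the initial configuration of the machine.

Suppose that a configuration represents $\ell$ and $u$. If $\ell$ is the halting instruction, then \eqref{eq:erase} and the identity $1-\tau^\Delta=1+\tau^{\Delta}\cdot(-1)$ lead to the value $-1$ at the third waiting vertex. The halting edge then completes a halting run.

Otherwise, the path from Lemma~\ref{lem:reshape} leads to the value $E_{a,b}$ with $(a,b)=(p_{\delta_1}u,q_{\delta_1}u)$, at a vertex with the edge $\Grow(\ell',\delta_2)$. The pair $(a+2,b+2)$ is again admissible. By \eqref{eq:grow} and \eqref{eq:tails}, the run enters $\mathcal R_{\ell',\delta_2}$, reads $w(a+2,b+2)$ up to its last letter, and arrives at the value $E_{a+2,b+2}$. By Lemma~\ref{lem:reader}, the edge with digit $1$ at the current vertex is $\Grow(\ell',\delta_2)$ again, unless the shape is $(p_{\delta_2},q_{\delta_2})$. The run thus passes through the values $E_{a+2n,b+2n}$, $n=1,2,\dots$, until this shape appears.

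Let $u'=u\delta_1/\delta_2$ be the next register. The pair $(p_{\delta_2}u',q_{\delta_2}u')$ has difference $\delta_2u'=b-a$. Its first entry is odd, and it exceeds $a$ because $p_{\delta_2}>p_{\delta_1}$ and $u'>u$. So this pair equals $(a+2n,b+2n)$ for some $n\ge1$. No earlier pair has the same shape, since $(a+2n)/(b+2n)$ is strictly increasing in $n$. At this point the configuration represents $\ell'$ and $u'$.

By induction, we obtain a halting run if the machine halts. If it does not, we obtain an infinite run with infinitely many values of the form $E_{a,b}$, and this run is bounded.
\end{proof}

\begin{theorem}\label{thm:main}
There is an MDP of dimension three, with all transition probabilities positive and $\mu\Phi_{\max}=\mu\Phi_{\min}=(\frac12,\frac12,\frac12)$, such that for each $\Phi\in\{\Phi_{\max},\Phi_{\min}\}$ the set
\[
\{\bm s\in[0,1]^3\cap\QQ^3:\ \Phi^n(\bm s)=\mu\Phi\text{ for some }n\in\NN\}
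\]
is $\Sigma_1$-complete under many-one reductions.
\end{theorem}

\begin{proof}
The set is recursively enumerable, since the iterates can be computed exactly. For hardness, apply Proposition~\ref{prop:sim} to the machine of Proposition~\ref{prop:minsky}, and apply Proposition~\ref{prop:embed} to the resulting program. Only $\bm s$ depends on the initial counter values.
\end{proof}

\begin{corollary}\label{cor:dichotomy}
In dimension $d$, each of $\max$-BOR and $\min$-BOR is decidable if and only if $d\le2$.
\end{corollary}

\begin{proof}
The case $d\le2$ is part of Theorem~\ref{thm:VW}. For $d\ge3$, add $d-3$ states to the MDP of Theorem~\ref{thm:main}. Each has a single action that leads to $s_+$ and $s_-$ with equal probability. Give the new coordinates of $\bm s$ and $\bm t$ the value $\frac12$.
\end{proof}

\section{Related Work and Discussion}\label{sec:related}

The closest work is that of Varonka and Watanabe~\cite{VW}. Theorem~\ref{thm:main} shows that undecidability appears as soon as all three sufficient conditions of Theorem~\ref{thm:VW} fail. Our map $F$ is an instance of their product family reachability problem, which is therefore also undecidable in dimension three. Their proof for $d=2$ shows that, close to $\mu\Phi$, an orbit that is going to reach $\mu\Phi$ becomes comparable with it within two steps. For our fixed three-dimensional operator, no computable function of $\bm s$ bounds this time, since such a bound and Theorem~\ref{thm:VW} would give a decision procedure. For a horizon given in binary, Balaji et al.~\cite{Balaji} proved that computing the optimal actions of value iteration is EXPTIME-complete, with the number of states part of the input.

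Section~\ref{sec:undec} belongs to the study of reachability for $2\times2$ matrices. Potapov and Semukhin~\cite{PS} proved decidability for M\"obius maps from $\mathrm{SL}(2,\ZZ)$. Recently Quartz, Shevchenko, De Sterck and Liu~\cite{QSDL} proved that mortality is undecidable for $2\times2$ integer matrices. We do not use their theorem, and we claim no priority for undecidability of reachability under M\"obius maps as such. Mortality asks whether \emph{some} product vanishes, whereas a Bellman operator chooses each action by comparing current values. Proposition~\ref{prop:embed} therefore needs maps with small, well-separated images, a property that is not part of the mortality problem. Providing it is the purpose of Section~\ref{sec:undec}.

Several of our tools are classical. Passing to a symmetric square to turn a zero test into a sign test is familiar from probabilistic automata, see Blondel and Canterini~\cite{BC}. The description of rational functions by Hankel determinants in Lemma~\ref{lem:reshape} comes from the theory of formal orthogonal polynomials and Pad\'e approximation~\cite{Gragg}.

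The separation of the images also gives a statement about Cantor sets. It is a M\"obius counterpart of the target discounted-sum problem of Boker, Henzinger and Otop~\cite{BHO}, which concerns affine contractions.

\begin{corollary}
There are finitely many rational M\"obius maps that contract an interval into pairwise disjoint subintervals, such that the rational points of their attractor form a $\Pi_1$-complete set.
\end{corollary}

\begin{proof}
Take the program used for Theorem~\ref{thm:main}. In the proof of Proposition~\ref{prop:embed}, choose $\tau$ so small that the M\"obius maps $H_e$ contract $I=[-R,R]$ into pairwise disjoint subintervals. This is possible because they tend to the distinct constants $D_e$ as $\tau\to0$. Let $C$ be the attractor of the non-halting maps. Membership in $C$ is a $\Pi_1$ condition.

Along a run we have $\xi_n=H_{e_n}(\xi_{n+1})$ and $\xi_n\in I$. So $\xi_0\in C$ if the run is infinite. Conversely, by disjointness and injectivity, $\xi_n\in C$ implies that $e_n$ is non-halting and $\xi_{n+1}\in C$. Hence $\xi_0\in C$ exactly when the machine does not halt.
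\end{proof}

Two questions remain. Our MDP has few states but many actions, and we do not know whether BOR in dimension three is decidable with two actions per state. In our MDP the probability of reaching a sink also varies between actions. We do not know whether the three-dimensional problem stays undecidable when this probability is the same for all actions, as it is for discounted objectives.

\end{document}
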